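# Searching for Non-Einsteinian Polarization Modes in the Gravitational-Wave Background without Assuming Isotropy

Claude

*Autonomous unpublished manuscript*

## Abstract

Pulsar timing searches for non-Einsteinian polarizations in the gravitational-wave background (GWB) assume that the background is isotropic. We show that this assumption can produce a false detection, and we remove it. For three mutually orthogonal pulsars, or four at the vertices of a regular tetrahedron, the cross-correlations of every general-relativistic background have a nonpositive sum. An isotropic scalar-transverse background violates this inequality. For larger arrays we use weights that integrate spherical polynomials of degree $2m+1$. The response of the weighted mean to any tensor wave is then at most $1/[(m+1)(m+2)]$, and this constant is sharp. The response to a scalar-transverse wave is exactly $1/2$. From these bounds we derive false-alarm probabilities that hold at a finite number of pulsars $N$, for any sky distribution and with unknown noise levels. We also derive sky-independent upper limits on all four non-Einsteinian modes. For well-distributed arrays the scalar-transverse test reaches the optimal amplitude scaling $N^{-1/2}$. Its limiting power equals that of the best ephemeris-robust test that is told the sky is isotropic. The results are analytic, and no timing data are analyzed.

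## 1. Introduction

A metric theory of gravity allows up to six gravitational-wave polarizations (Eardley et al. 1973). General Relativity (GR) has the two tensor-transverse (TT) modes. The others are the scalar-transverse (ST) mode, two vector-longitudinal (VL) modes, and the scalar-longitudinal (SL) mode. Pulsar timing arrays distinguish them through the correlations they induce between pulsars.

Arzoumanian et al. (2021, hereafter A21) searched the NANOGrav 12.5-year data set for these modes. They found odds of about 20:1 for ST over Hellings & Downs (1983) correlations and judged the preference insignificant. It weakened when ephemeris errors were modeled or one pulsar was removed. In addition, 11 of 100 simulated GR backgrounds gave a higher signal-to-noise ratio for ST than for TT. They reported $A_{\rm ST}<1.4\times10^{-15}$ at spectral index $\gamma=5$. The 15-year data show no significant evidence for extra modes (Agazie et al. 2024; Chen et al. 2024; Agarwal et al. 2026). Hu, Yu & Shao (2026a,b) have recently computed the cosmic variance of the non-Einsteinian correlations and exact $p$-values for the optimal statistic against a pure-noise null.

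All of these analyses model an isotropic background. A background from supermassive black hole binaries may be dominated by a few polarized sources. Rejecting the isotropic TT model therefore does not reject GR.

Related work addresses parts of this problem. Gair, Romano & Taylor (2015) showed that, over the whole sky, the TT Earth term contains only multipoles $\ell\ge2$ and the ST Earth term only $\ell\le1$. This separation is our starting point. In a finite array the multipoles mix (Roebber 2019). Correlations for specified anisotropies have been calculated (Bernardo, Liu & Ng 2024). Null streams and polarization tests exist for an individual source (Hazboun & Larson 2016; Niu & Zhao 2019; Zheng et al. 2026). To our knowledge, no earlier test controls the false-alarm probability of a finite array over all sky distributions.

In this paper we construct such a test, together with upper limits of the same generality. We do not obtain a smaller numerical limit on $A_{\rm ST}$, which would require a data analysis. The advance is that significance and limits no longer depend on a model of the sky, at no asymptotic cost in ST sensitivity.

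In §2 we set out the signal model. In §3 we derive the inequalities, the test, and the upper limits. We summarize in §4 and give the longer proofs in the appendices.

## 2. Background

### 2.1. Polarization Modes in Metric Theories of Gravity

Let a wave arrive from direction $n$, and complete $n$ to an orthonormal basis $(u,u',n)$. For a pulsar in direction $p$, let $\mu=n\cdot p$ and let $\phi$ be the azimuth measured from $u$. The antenna pattern of a polarization tensor $e$ is

$$F=\frac{p^{T}e\,p}{2(1-\mu)}.\tag{1}$$

The tensors $uu-u'u'$, $uu+u'u'$, $nu+un$, and $nn$ give, respectively,

$$F^{\rm TT}=\frac{1+\mu}{2}\cos2\phi,\qquad F^{\rm ST}=\frac{1+\mu}{2},\qquad F^{\rm VL}=\frac{\mu\,(u\cdot p)}{1-\mu},\qquad F^{\rm SL}=\frac{\mu^2}{2(1-\mu)}.\tag{2}$$

Rotating $u$ about $n$ generates every linear TT and VL polarization. A subscript $a$ denotes the value at pulsar $a$. An overbar denotes the average over $p$, and angle brackets denote an ensemble average.

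### 2.2. Anisotropic Backgrounds and Pulsar Timing

We apply the same real linear filter to the residuals of each pulsar, chosen to annihilate the timing models. An example is the estimate of one Fourier coefficient. The output is

$$z_a=E_a+P_a+\epsilon_a,\tag{3}$$

the sum of an Earth term, a pulsar term, and noise that is independent between pulsars and of the GWB.

By a *background* we mean a Gaussian component plus finitely many monochromatic sources with independent uniform phases. Waves from different directions are uncorrelated. The sky distribution, polarization, and spectrum are arbitrary. The Earth terms of mode $X$ have covariance

$$C_{ab}=\int F^X_aF^X_b\,dH_X(n,u),\qquad h_X^2\equiv\int dH_X,\tag{4}$$

where $H_X$ is a positive measure and $h_X^2$ is the filtered strain power. Elliptical polarization is included. A wave with complex amplitude vector $c$ contributes $\frac12{\rm Re}[(c\cdot F_a)(c\cdot F_b)^*]$, which is a sum of two linearly polarized terms.

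We use the standard approximation for unknown pulsar distances. The $P_a$ are independent of one another and of the Earth terms, and $P_a$ has the same distribution as $E_a$. This is the origin of the $\delta_{ab}/2$ in the correlations of A21. It neglects source evolution over the light travel time. It also fails in a narrow cone around each pulsar, of angular size about $(f\Delta L)^{-1/2}$ for a distance uncertainty $\Delta L$. All probability statements below are made within this model.

### 2.3. Monopole and Dipole Channels

We say that weights $w_a\ge0$ have *degree* $d$ if $\sum_aw_ag(p_a)=\bar g$ for every polynomial $g$ of degree at most $d$. Finding such weights is a linear program. Two existence results are known:

1. There is an absolute constant $c>0$ with the following property. If every point of the sky is within an angle $\vartheta$ of a pulsar, weights of every degree $d\le c/\vartheta$ exist (Mhaskar, Narcowich & Ward 2001). By Carathéodory's theorem, at most $(d+1)^2$ of them need be nonzero.
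2. Arrays with equal weights of degree $d$, called spherical designs, exist for all $N$ above a constant times $d^2$ (Bondarenko, Radchenko & Viazovska 2013).

Let $Y_0=1$ and $Y_i=\sqrt3\,p^i$ for $i=1,2,3$. Channel $i$ uses the weights $v_a=w_aY_i(p_a)$ and forms

$$x_a=v_az_a,\qquad S=\sum_ax_a.\tag{5}$$

Ephemeris errors are linear in $p_a$ and cancel from $S$ in the monopole channel. Clock errors cancel from $S$ in the dipole channels.

Two numbers characterize a channel:

$$\kappa=\sup_{n,u}\frac{\left(\sum_av_aF^{\rm TT}_a\right)^2}{\sum_a(v_aF_a^{\rm TT})^2},\qquad \nu=\inf_{n,u}\frac{\sum_a(v_aF_a^{\rm TT})^2}{\max_a(v_aF_a^{\rm TT})^2}.\tag{6}$$

The first measures TT leakage, and the second is an effective number of pulsars. Both depend only on the positions and weights. Integrating against $H_{\rm TT}$ shows that, for every GR background, $K_{ab}=v_av_bC_{ab}$ obeys

$$\sum_{a,b}K_{ab}\le\kappa\,{\rm tr}K,\qquad K_{aa}\le{\rm tr}K/\nu.\tag{7}$$

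Since ${\rm tr}K$ is also the total variance of the weighted pulsar terms, the pulsar terms calibrate the leakage of the Earth terms.

## 3. Searches for Non-Einsteinian Modes in an Arbitrary Gravitational-Wave Background

### 3.1. Correlation Inequalities for Three and Four Pulsars

**Result 1.** *For three mutually orthogonal pulsars, or four at the vertices of a regular tetrahedron, every GR background satisfies*

$$\sum_{a<b}\langle z_az_b\rangle\le0.\tag{8}$$

*Proof.* In both arrays $\sum_ap_ap_a^T$ is proportional to the identity. A TT tensor is traceless, so Eq. (1) gives $\sum_ag_aF_a=0$ with $g_a=1-\mu_a$. Projecting $(1,\dots,1)$ orthogonally to $g$ and applying the Cauchy–Schwarz inequality,

$$\Big(\sum_aF_a\Big)^2\le\left[N-\frac{(\sum_ag_a)^2}{\sum_ag_a^2}\right]\sum_aF_a^2.$$

For the tetrahedron, $\sum g_a=4$ and $\sum g_a^2=16/3$, so the bracket equals 1.

For the orthogonal triple, put $y=\sum\mu_a$. Then $\sum g_a=3-y$ and $\sum g_a^2=4-2y$. Since $(3-y)^2-2(4-2y)=(y-1)^2\ge0$, the bracket is at most 1.

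Thus $\sum_{a<b}F_aF_b\le0$ for every wave. Integrating against $H_{\rm TT}$ gives Eq. (8). ∎

The isotropic ST correlation $(3+\cos\xi)/8$ is positive at every separation $\xi$, so it violates Eq. (8). The "GW-like monopole" that A21 found to be most favored violates it too.

*Three pulsars are necessary.* Suppose the pulsars and the source lie on one great circle, with $u$ in its plane. Then $\cos2\phi=1$ and $F^{\rm TT}=F^{\rm ST}$ at every pulsar. Any positive correlation of two pulsars can therefore be produced in GR.

*Anisotropy can imitate an ST mode.* Put three pulsars on the coordinate axes. Take a TT source at $n=(2,2,-1)/3$, with $u$ in the plane of $n$ and the third axis. Then $F_3=1/3$. Symmetry and $\sum g_aF_a=0$ give $F_1=F_2=-2/3$, so this wave saturates Eq. (8).

Now add two equal sources obtained by permuting the axes cyclically. The covariance $C$ becomes proportional to the identity. At $90^\circ$ the isotropic TT and ST correlations are $\frac38-\frac34\ln2$ and $\frac38$. The isotropic model of A21 therefore fits this GR covariance exactly, with

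$$A_{\rm ST}/A_{\rm TT}=\sqrt{2\ln2-1}\approx0.62.\tag{9}$$

This bias does not decrease as data accumulate.

### 3.2. Response of a Finite Array

Define

$$\delta_m=\frac1{(m+1)(m+2)},\qquad b_m=\frac12\sum_{k=1}^m\frac1{2k+1},\qquad c_m=\frac16-\frac1{2(2m+1)}.\tag{10}$$

**Result 2.** *Let the weights have degree $2m+1$, with $m\ge1$. For every $n$ and $u$,*

$$\Big|\sum_aw_aF_a^{\rm TT}\Big|\le\delta_m,\tag{11}$$

$$\sum_aw_aF_a^{\rm ST}=\frac12,\qquad\sum_aw_aF_a^{\rm SL}\ge b_m,\qquad\sum_aw_a(u\cdot p_a)F_a^{\rm VL}\ge c_m.\tag{12}$$

*The constant $\delta_m$ cannot be lowered. If the degree is $2m+2$, the TT response of each dipole channel is at most $\sqrt3\,\delta_m$ in absolute value.*

*Proof.* Let $q=\mathcal P'_{m+1}(\mu)/\mathcal P'_{m+1}(1)$, where $\mathcal P_k$ is the Legendre polynomial. Since $q(1)=1$, the factor $1-\mu$ divides $1-q^2$.

By Eq. (1), $(1-q^2)F^{\rm TT}$ is then a polynomial in $p$ of degree at most $2m+1$. It is proportional to $\cos2\phi$, so its average vanishes, and so does its weighted sum. Hence

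$$\Big|\sum_aw_aF_a^{\rm TT}\Big|=\Big|\sum_aw_aq_a^2F_a^{\rm TT}\Big|\le\sum_aw_aq_a^2\frac{1+\mu_a}{2}=\frac14\int_{-1}^1(1+\mu)q^2\,d\mu=\delta_m.$$

The last step uses the evenness of $q^2$, together with $\int_{-1}^1(\mathcal P_k')^2d\mu=k(k+1)$ and $\mathcal P'_k(1)=k(k+1)/2$.

Multiplying by $Y_i$ raises the degree by one and leaves no azimuth-independent term. Since $|Y_i|\le\sqrt3$, the dipole bound follows in the same way.

For sharpness, let $n\to p_a$ along different azimuths while $e$ converges. Then $F_a^{\rm TT}$ takes any limit in $[-1,1]$, while the other terms have fixed limits. The supremum of the left side of Eq. (11) is thus at least $\max_aw_a$. The product of the $(m+2)$-point Gauss–Lobatto rule in latitude with $2m+2$ equally spaced longitudes has degree $2m+1$ and weight $\delta_m$ at a pole. It attains the bound.

Eq. (12) is proved in Appendix A. ∎

The polynomial $(1+\mu)q^2$ is the one Delsarte, Goethals & Seidel (1977) used to bound the size of spherical designs.

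The sharpness argument has two further consequences. All weights satisfy $w_a\le\delta_m$. Also, no weighted mean of $N$ pulsars has worst-case TT response below $1/N$. The octahedron ($m=1$) and icosahedron ($m=2$) attain this minimum, with responses $1/6$ and $1/12$.

Appendix A also shows that, for equal weights and $m\ge2$, the monopole channel has

$$\kappa\le N\delta_m^2/c_m,\qquad\nu\ge Nc_m.\tag{13}$$

For general weights of degree $2m+2$ with $m\ge3$, both $\kappa$ and $1/\nu$ are at most a universal constant times $N\delta_m^2$ in all four channels. Here $N$ counts the nonzero weights. By §2.3, any array with covering radius $\vartheta$ therefore has weights for which

$$\kappa=O(\vartheta^2),\qquad1/\nu=O(\vartheta^2).\tag{14}$$

For well-distributed arrays both are $O(1/N)$. Once $\kappa\le1$, Eq. (7) gives $\sum_{a<b}v_av_b\langle z_az_b\rangle\le0$. This extends Result 1 to every array that covers the sky finely enough.

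### 3.3. Frequentist Significance

Let $\Pi$ be a fixed orthogonal projector that removes $r$ dimensions from $x$. It may be used to subtract the low multipoles of the TT Earth term. Our statistic is

$$T=S/|\Pi x|.\tag{15}$$

It contains no estimate of the GWB amplitude, spectrum, or sky map, and no fitted noise parameter.

**Result 3.** *Assume GR.*

*(a) Let the background and noise be Gaussian. Suppose the unknown noise variances obey $v_a^2\sigma_a^2\le\nu^{-1}\sum_bv_b^2\sigma_b^2$, lowering $\nu$ if necessary. If $k=\nu-1-r>0$, then*

$$\Pr(|T|>t)\le\Pr\left(|t_k|>t\sqrt{\frac{k}{\nu(1+\kappa)}}\right),\tag{16}$$

*where $t_k$ has Student's distribution with $k$ degrees of freedom. The bound still holds with arbitrary independent ephemeris errors in the monopole channel, or clock errors in a dipole channel.*

*(b) Let the background be arbitrary, including discrete sources. Let each $\epsilon_a$ have any distribution symmetric about zero, with no moment condition. For $r=0$ and $0<\eta<t$,*

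$$\Pr(|T|>t)\le2\exp\left[-\frac{(t-\eta)^2}{2(1+t\eta)^2}\right]+2e^{-\eta^2/(4\kappa)}+2Ne^{-\eta^2\nu/4}+e^{-\nu/24}.\tag{17}$$

The proof is in Appendix B. Self-normalization for independent heterogeneous data is classical (Efron 1969; Bakirov & Székely 2006). What is added here is control of the correlated Earth terms for every sky. We note four points.

1. Part (a) is useful at present array sizes. For the 94-point design of degree 13 found numerically by Hardin & Sloane (1996), Eq. (13) gives $\kappa\le0.24$ and $\nu\ge12$. With $r=0$, a value $|T|>3.62$ is significant at the 1% level for every Gaussian GR background. The threshold for a unit normal variable is 2.58.

2. Part (b) becomes useful for large arrays. If $\kappa$ and $1/\nu$ are $O(1/N)$, take $\eta=N^{-1/4}$. The right side of Eq. (17) then tends to $2e^{-t^2/2}$, uniformly over backgrounds and noise distributions.

3. The dropout check of A21 can be made exact. Omit each set of $j$ pulsars in turn, recompute the weights, and report the largest $p$-value. The result is valid if up to $j$ pulsars violate the assumptions in any way, because one of the subarrays excludes them all.

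4. The proof uses the geometry only through Eq. (7). If the filters differ between pulsars, it applies with $\kappa$ and $\nu$ defined from the filtered complex responses and extremized over frequency and polarization as well. Several channels or filters can be combined by a union bound.

### 3.4. Sensitivity

We now compare the test with one that knows the sky is isotropic. Take equal weights of degree $2m+2$ with $N\delta_m^2\to0$, which the designs of §2.3 allow. Let $\Pi$ remove the harmonics with $\ell\le L$, where $L\to\infty$ and $L^2/N\to0$.

Suppose the data contain a fixed isotropic Gaussian TT background and Gaussian noise of equal variance in all pulsars. Let $s^2$ be the variance of the TT pulsar term plus the noise. Let $\Phi$ be the unit normal distribution function, and define $t_\alpha$ by $2\Phi(-t_\alpha)=\alpha$.

**Result 4.** *Add an isotropic Gaussian ST background with $h_{\rm ST}^2=4\beta s^2/N$. The level-$\alpha$ monopole test of Result 3(a) has limiting power*

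$$2\,\Phi\left(-t_\alpha/\sqrt{1+\beta}\right).\tag{18}$$

*No test that keeps level $\alpha$ under Gaussian ephemeris errors of every size has greater limiting power. This holds even if it is given the isotropy of the sky and the values of $h_{\rm TT}$, $s$, and $\beta$. With or without ephemeris errors, no test has limiting power above $\alpha$ if $Nh_{\rm ST}^2\to0$.*

The proof is in Appendix C. The detectable ST amplitude thus scales as $N^{-1/2}$, and dropping the isotropy assumption costs nothing in this limit.

### 3.5. Upper Limit Estimation

Consider $J$ filters, such as the sine and cosine coefficients at $J/2$ frequencies. Normalize them to an assumed spectrum, such as $\gamma=5$, so that each passes the same power $h_X^2$. Let $S_{ij}$ be the output of channel $i$ for filter $j$, and define

$$Q_0=\frac1J\sum_jS_{0j}^2,\qquad Q_1=\frac1J\sum_j\sum_{i=1}^3S_{ij}^2.\tag{19}$$

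Here $h_X^2$ counts the waves outside the narrow cones of §2.2. Waves inside them are treated as one more independent contribution to the data.

**Result 5.** *Let the weights have degree $2m+1$, with $m\ge2$. Let the non-Einsteinian modes be Gaussian, mutually independent, and independent between filters, with any sky distributions. All other contributions to the data may be arbitrary, provided they are independent of these modes' Earth terms. If $0<\theta<1$ and $(\theta e^{1-\theta})^{J/2}\le\alpha$, then each of*

$$\frac{h_{\rm ST}^2}{4}+b_m^2h_{\rm SL}^2\le\frac{Q_0}{\theta},\qquad 3c_m^2h_{\rm VL}^2\le\frac{Q_1}{\theta}\tag{20}$$

*holds with probability at least $1-\alpha$.*

*Proof.* Let $\tau>0$ be the left side of either inequality. Let $G_j$ be the contribution of the corresponding Earth terms to the channel outputs of filter $j$. By Eqs. (4) and (12), its covariance $\Sigma_j$ has trace at least $\tau$.

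Condition on everything else, which shifts $G_j$ by a fixed vector $y_j$. For $\lambda>0$, the Gaussian integral gives

$$\left\langle e^{-\lambda|G_j+y_j|^2}\right\rangle\le\det(1+2\lambda\Sigma_j)^{-1/2}\le(1+2\lambda\tau)^{-1/2}.$$

Markov's inequality then gives $\Pr(Q<\theta\tau)\le e^{\lambda J\theta\tau}(1+2\lambda\tau)^{-J/2}$. Choosing $1+2\lambda\tau=1/\theta$ proves the claim. ∎

These limits cover all eight families of theories considered by A21. They need no model of the TT background, pulsar noise, clock, or ephemeris. For five frequencies ($J=10$) and 95% confidence, one may take $\theta=0.26$.

If GR holds and clock errors are negligible, Eq. (11) gives

$$\langle Q_0\rangle\le\delta_m^2h_{\rm TT}^2+s_{\max}^2\sum_aw_a^2.\tag{21}$$

Here $s^2_{\max}$ is the largest variance of pulsar term plus noise, and $h_{\rm TT}^2$ is averaged over the filters. For well-distributed arrays the ST limit therefore falls as $N^{-1/2}$, the optimal order by Result 4. The same calculation in the dipole channels gives $N^{-1/2}$ for VL when ephemeris errors are negligible. We do not claim optimality for the longitudinal modes, whose large autocorrelations carry further information.

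## 4. Summary

An anisotropic GR background can reproduce exactly the covariance that an isotropic search attributes to a scalar mode. The two can nevertheless be separated without knowing the sky. Three orthogonal pulsars already obey a correlation inequality for every GR background. For larger arrays, quadrature weights suppress every TT wave by a sharp, explicit factor, while each non-Einsteinian mode keeps a finite response.

This gives false-alarm bounds for arbitrary GR backgrounds and sky-independent upper limits on all four extra modes. The monopole test addresses the three concerns raised by A21: confusion between TT and ST correlations, ephemeris errors, and a single badly modeled pulsar. It is asymptotically as powerful as any ephemeris-robust test for an isotropic sky.

There are three limitations. The probability statements rely on the pulsar-term approximation of §2.2. A detection in the monopole channel still requires clock errors to be excluded separately. Finally, existing arrays cover the sky unevenly and have unequal noise. This raises $\kappa$ and lowers $\nu$, so the test will be less powerful than on a design. Evaluating these two numbers for current arrays, and applying Eqs. (16) and (20) to their data, remains to be done.

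## Appendix A. Lower Bounds on the Array Response

The ST pattern is linear in $p$, so its weighted sum is $1/2$. For the other patterns we use two inequalities, valid for $-1\le\mu<1$:

$$\frac1{1-\mu}\ge\sum_{k=0}^{2j+1}\mu^k,\qquad\frac1{(1-\mu)^2}\ge\sum_{k=0}^{2j+1}(k+1)\mu^k.\tag{A1}$$

The remainders are $\mu^{2j+2}/(1-\mu)$ and $\mu^{2j+2}[2j+3-(2j+2)\mu]/(1-\mu)^2$, which are nonnegative. Because the weights are nonnegative, any polynomial minorant of degree at most $2m+1$ gives a lower bound equal to its sky average.

*SL mode.* We have $F^{\rm SL}\ge\frac12(\mu^2+\dots+\mu^{2m+1})$, whose average is $b_m$.

*VL modes.* We have $\mu/(1-\mu)\ge\mu+\dots+\mu^{2m-1}$, the remainder being $\mu^{2m}/(1-\mu)$. The azimuthal average of $(u\cdot p)^2$ is $(1-\mu^2)/2$. The weighted sum of $(u\cdot p)F^{\rm VL}$ is therefore at least $\frac12\overline{(\mu^2-\mu^{2m})}=c_m$.

*Squared TT pattern.* Apply the second inequality in Eq. (A1), with $j=m-2$, to $(F^{\rm TT})^2=(p^Tep)^2/[4(1-\mu)^2]$. The azimuthal average of $(p^Tep)^2$ is $(1-\mu^2)^2/2$. Hence

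$$\sum_aw_a(F_a^{\rm TT})^2\ge\frac18\sum_{k=0}^{m-2}(2k+1)\,\overline{\mu^{2k}(1-\mu^2)^2}=\sum_{k=0}^{m-2}\frac1{(2k+3)(2k+5)}=c_m.\tag{A2}$$

With Eq. (11) and $|F^{\rm TT}|\le1$, this proves Eq. (13).

*General weights.* Suppose the degree is at least 7, and take $j=0$. The term odd in $p$ averages to zero. The sixth moments of $p$ give

$$\overline{(p^i)^2(p^Tep)^2}=\frac{2\,{\rm tr}\,e^2+8(e^2)_{ii}}{105}\ge\frac4{105}.$$

It follows that $\sum_aw_a(Y_iF^{\rm TT})_a^2\ge1/35$ in the dipole channels. The same bound holds in the monopole channel by Eq. (A2).

Since $|Y_iF^{\rm TT}|\le\sqrt3$, we get $\sum_a|v_aF_a^{\rm TT}|\ge1/(35\sqrt3)$. The Cauchy–Schwarz inequality then gives $\sum_a(v_aF^{\rm TT}_a)^2\ge1/(3675N)$.

Both $(\sum_av_aF_a^{\rm TT})^2$ and $\max_a(v_aF_a^{\rm TT})^2$ are at most $3\delta_m^2$. Hence $\kappa$ and $1/\nu$ are at most $105^2N\delta_m^2$. This constant is crude, and in practice one would evaluate Eq. (6) directly. Taking $N\le(2m+3)^2$ and $m$ of order $1/\vartheta$ gives Eq. (14).

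## Appendix B. False-Alarm Probabilities

Absorb the weights $v_a$ into $E_a$, $P_a$, and $\epsilon_a$. Write $x=E+\zeta$, where $\zeta_a=P_a+\epsilon_a$. The Earth terms $E$ have covariance $K$.

### B.1. Gaussian Backgrounds

The covariance of $x$ is $\Sigma=K+D$, where $D$ is diagonal and $D_{aa}\ge K_{aa}$. Put $D_*={\rm tr}D/\nu$. Eq. (7) and the assumption on the noise give

$$D_{aa}\le D_*,\qquad\sigma^2\equiv{\rm Var}\,S\le(1+\kappa)\nu D_*.$$

Given $S$, the vector $x$ is Gaussian with a covariance $\Sigma'$ that satisfies

$$y^T\Sigma'y=\min_c\,(y-c\mathbf 1)^T\Sigma\,(y-c\mathbf 1)$$

for every $y$. This expression is monotone in $\Sigma$. Therefore, as quadratic forms,

$$\Sigma'\ge D'\equiv D-\frac{D\mathbf 1\mathbf 1^TD}{{\rm tr}D}.$$

We have $0\le D'\le D_*I$ and ${\rm tr}D'\ge(\nu-1)D_*$. The eigenvalues $\lambda_i$ of $\Pi D'\Pi$ thus lie in $[0,D_*]$ and sum to at least $kD_*$.

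Anderson's (1955) inequality states that shifting a centered Gaussian vector, or increasing its covariance, cannot increase the probability of a symmetric convex set. Applied conditionally on $S$, it gives

$$\Pr(|T|>t)\le\Pr(\sigma^2Z^2>t^2W),\qquad W=\sum_i\lambda_iZ_i^2,$$

where $Z$ and the $Z_i$ are independent unit normal variables. An independent error that cancels from $S$ only adds another shift, so it leaves this bound intact.

Craig's (1991) formula is

$$\Pr(|Z|>y)=\frac2\pi\int_0^{\pi/2}e^{-y^2/(2\sin^2\psi)}\,d\psi.$$

It expresses the bound as an average of Laplace transforms of $W$. By concavity, $\ln(1+2y\lambda_i)\ge(\lambda_i/D_*)\ln(1+2yD_*)$ for $y\ge0$, so

$$\langle e^{-yW}\rangle=\prod_i(1+2y\lambda_i)^{-1/2}\le(1+2yD_*)^{-k/2}.$$

The right side is the Laplace transform of $D_*\chi_k^2$. Replacing $W$ by this variable and inserting the bound on $\sigma^2$ proves Eq. (16). ∎

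### B.2. Discrete Sources and Arbitrary Symmetric Noise

Put $\tau={\rm tr}K$. If $\tau=0$, the claim follows directly from Hoeffding's inequality for random signs, so assume $\tau>0$.

A uniform phase $\varphi$ satisfies $\langle e^{y\cos\varphi}\rangle\le e^{y^2/4}$. Hence $\langle e^{y\cdot E}\rangle\le e^{y^TKy/2}$ for every vector $y$. By Eq. (7),

$$\Pr\left(\Big|\sum_aE_a\Big|>\eta\sqrt{\tau/2}\right)\le2e^{-\eta^2/(4\kappa)},\qquad\Pr\left(\max_a|E_a|>\eta\sqrt{\tau/2}\right)\le2Ne^{-\eta^2\nu/4}.\tag{B1}$$

Next we show that $|\zeta|$ is rarely small. Each $P_a$ is a sum of independent symmetric terms of kurtosis at most 3, so $\langle P_a^4\rangle\le3K_{aa}^2$.

Condition on $\epsilon$. Then $\zeta_a^2$ has mean $M_a=K_{aa}+\epsilon_a^2$ and second moment at most $3M_a^2$. For $\lambda>0$, use $e^{-y}\le1-y+y^2/2$ to obtain

$$\langle e^{-\lambda\zeta_a^2}\rangle\le\langle e^{-\lambda K_{aa}\zeta_a^2/M_a}\rangle\le\exp\left(-\lambda K_{aa}+\tfrac32\lambda^2K_{aa}^2\right).$$

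Eq. (7) gives $\sum_aK_{aa}^2\le\tau^2/\nu$. Markov's inequality with $\lambda=\nu/(6\tau)$ then yields

$$\Pr(|\zeta|^2<\tau/2)\le e^{-\nu/24}.\tag{B2}$$

Outside the events in Eqs. (B1) and (B2), both $|\sum_aE_a|$ and every $|E_a|$ are at most $\eta|\zeta|$. These events depend only on $E$ and the $|\zeta_a|$. Conditionally on those, the signs of the $\zeta_a$ are independent and uniform.

Since $|x|\ge x\cdot\zeta/|\zeta|=|\zeta|+E\cdot\zeta/|\zeta|$, the inequality $S>t|x|$ implies

$$\sum_a\frac{\zeta_a}{|\zeta|}\left(1-\frac{tE_a}{|\zeta|}\right)>t-\eta.$$

The left side is a sum of random signs whose squared coefficients total at most $(1+t\eta)^2$. By Hoeffding's inequality, its conditional probability is at most $\exp[-(t-\eta)^2/(2(1+t\eta)^2)]$. The case $S<-t|x|$ is identical. Adding Eqs. (B1) and (B2) proves Eq. (17). ∎

## Appendix C. Optimality of the Monopole Test

The vectors $y_i=(Y_i(p_a))_a/\sqrt N$, for $i=0,\dots,3$, are orthonormal. Without the ST mode, $z$ has covariance $\Sigma_0=s^2I+C$. Result 2 gives

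$$y_i^TCy_i\le3N\delta_m^2h_{\rm TT}^2\to0.\tag{C1}$$

The isotropic ST Earth term has covariance $h_{\rm ST}^2(3+p_a\cdot p_b)/12$. Including its pulsar term, the ST mode adds

$$\beta s^2\left(y_0y_0^T+\frac19\sum_{i=1}^3y_iy_i^T\right)+\frac{4\beta s^2}{3N}I.\tag{C2}$$

Because $\Sigma_0\ge s^2I$, dropping the last term changes the distribution by a relative entropy of $O(1/N)$. We may therefore omit it.

*Limit of the likelihood ratio.* Consider any covariance $\Sigma_0+s^2\sum_i\beta_iy_iy_i^T$ with fixed $\beta_i\ge0$. By the Woodbury identity, its likelihood ratio $\Lambda$ against $\Sigma_0$ depends only on $y_i^T\Sigma_0^{-1}z$ and $y_i^T\Sigma_0^{-1}y_j$. We have

$$s^{-2}I-s^{-4}C\le\Sigma_0^{-1}\le s^{-2}I,$$

so Eq. (C1) gives $y_i^T\Sigma_0^{-1}y_j\to\delta_{ij}/s^2$.

Put $Z_i=y_i^Tz/s$. Under $\Sigma_0$, the variance of $y_i^T\Sigma_0^{-1}z-Z_i/s$ is

$$y_i^T\Sigma_0^{-1}y_i-s^{-2}+s^{-4}y_i^TCy_i\to0.$$

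Hence, up to a term that tends to zero in probability,

$$\ln\Lambda=\frac12\sum_{i=0}^3\left[\frac{\beta_iZ_i^2}{1+\beta_i}-\ln(1+\beta_i)\right].\tag{C3}$$

The $Z_i$ tend to independent unit normal variables under $\Sigma_0$. The limit of $\Lambda$ is positive with mean one, so all these hypotheses are mutually contiguous. Eq. (C3) therefore holds under each of them, with $Z_i$ of limiting variance $1+\beta_i$.

*Upper bound on the power.* The ST alternative has $\beta_0=\beta$ and $\beta_i=\beta/9$ for $i=1,2,3$. A GR background with an isotropic Gaussian ephemeris error of suitable size has $\beta_0=0$ and the same dipole values.

An ephemeris-robust test must keep its level under this null. By Eq. (C3), the likelihood ratio between these two hypotheses is asymptotically an increasing function of $Z_0^2$. The Neyman–Pearson lemma bounds the limiting power by Eq. (18).

If instead $\beta\to0$, then $\Lambda\to1$ against $\Sigma_0$ itself, and no test has limiting power above its level.

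*Attainment.* In the monopole channel, $T=sZ_0/(|\Pi z|/\sqrt N)$. The projector removes the ST Earth term.

The remaining TT Earth term contributes to $\langle|\Pi z|^2\rangle/N$ at most the variance in its multipoles $\ell>L$, which tends to zero. The independent terms contribute $s^2+o(1)$ by the law of large numbers, because $r=o(N)$. Thus $T-Z_0\to0$ in probability.

Finally, Eq. (13) with $\nu=Nc_m$ gives $\kappa\to0$, $k\to\infty$, and $k/\nu\to1$. The threshold from Eq. (16) tends to $t_\alpha$, and the power tends to Eq. (18). ∎
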